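\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigjoin}{\mathop{\mbox{\Large$\ast$}}}

\title{Simplicial polytopes and spheres with nearly full transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that transversal ratios of simplicial $4$-polytopes come arbitrarily close to $1$. This confirms a conjecture of Dobbins and Lee, who proved the same statement in dimensions $d\geq5$. The previous records were $1/2$ for $4$-polytopes and $4/7$ for $3$-spheres. For spheres we also find the rate of convergence: for every $d\geq4$, the largest transversal number of a simplicial $(d-1)$-sphere with $n$ vertices is $n-n^{\lceil d/2\rceil/(d-1)+o(1)}$. For $d\geq5$, we construct simplicial $d$-polytopes with transversal number $n-O(n^{1-\gamma})$, where $\gamma=\gamma(d)>0$.
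\end{abstract}

\section{Introduction}
This paper determines the limiting transversal ratios of simplicial polytopes and spheres in all dimensions and, for spheres, the exponent of the error term.

Let $\Delta$ be a pure simplicial complex with $n$ vertices. Its \emph{transversal number} $T(\Delta)$ is the least size of a set of vertices that meets every facet, and its \emph{transversal ratio} is $T(\Delta)/n$. A set of vertices is \emph{independent} if it contains no facet, so the largest independent set has size $\alpha(\Delta)=n-T(\Delta)$. Let $\alpha^P_d(n)$ and $\alpha^S_d(n)$ be the minima of $\alpha(\Delta)$ over boundary complexes of simplicial $d$-polytopes and over simplicial $(d-1)$-spheres with $n$ vertices. The limiting ratios are
\[
\tau^P_d=\limsup_{n\to\infty}\big(1-\alpha^P_d(n)/n\big),\qquad
\tau^S_d=\limsup_{n\to\infty}\big(1-\alpha^S_d(n)/n\big).
\]

Questions about these numbers go back to \cite{AKMM,HPT,BDL}. It is known that $\tau^P_3=\tau^S_3=1/2$, and cyclic polytopes give $\tau^P_{2k}\geq1/2$; see \cite{BDL}. Novik and Zheng \cite{NZ} proved that $\tau^P_{2k+1}\geq 2/5$, $\tau^S_4\geq4/7$, $\tau^S_5\geq1/2$ and $\tau^S_6\geq6/11$. They asked whether $\tau^P_d$ and $\tau^S_d$ are less than $1$ and whether they are equal. Dobbins and Lee \cite{DL} then showed that $\tau^P_d=\tau^S_d=1$ for $d\geq5$. They conjectured that the same holds for $d=4$, and asked how fast the ratios converge. Their proof uses the density Hales--Jewett theorem, so its upper bound on $\alpha^P_d(n)/n$ tends to zero extremely slowly. The known lower bound is $\alpha^S_d(n)=\Omega(n^{\lceil d/2\rceil/(d-1)})$; see \cite{BDL,DL}.

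Our results are the following.
\begin{enumerate}
\item $\alpha^P_4(n)=O\big(n(\log\log n)^{2/3}(\log n)^{-1/3}\big)$. Hence $\tau^P_4=\tau^S_4=1$; see Theorem \ref{thm:four}.
\item $\alpha^P_d(n)=O\big(n^{1-1/(7(d-1)^2)}\big)$ for all $d\geq5$; see Theorem \ref{thm:five}.
\item $\alpha^S_d(n)=n^{\lceil d/2\rceil/(d-1)+o(1)}$ for all $d\geq4$; see Theorem \ref{thm:spheres}.
\end{enumerate}

These results also apply to the \emph{weak chromatic number}, the least number of independent sets that cover the vertices, which is at least $n/\alpha(\Delta)$. By the third result and the upper bound in \cite{BDL}, its maximum over $(d-1)$-spheres with $n$ vertices is $n^{(\lfloor d/2\rfloor-1)/(d-1)+o(1)}$. Lee and Nevo \cite{LN} had shown that this maximum is unbounded. Schlegel diagrams of our $4$-polytopes give complexes of tetrahedra, linearly embedded in $\R^3$, with unbounded weak chromatic number. This settles the case of a problem from \cite{LN} that was left open in \cite{DL}.

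The $4$-polytopes are built from random permutations. We use the digit-by-digit exposure of Chen, Pach, Szegedy and Tardos \cite{CPST}, and the exponential coordinates familiar from Scarf complexes \cite{BHS,BPS}. For $d\geq5$, we combine a variant of the lifting in \cite{DL} with the container argument of Balogh and Solymosi \cite{BS}. The spheres, like those in \cite{NZ}, come from cyclic polytopes by local retriangulations. Ours take place in large joins of paths, and they reorder the paths at random.

Section 2 collects the background. Section 3 treats polytopes. Section 4 develops the retriangulations, and Section 5 uses them to build the spheres; these two sections do not depend on Section 3. Section 6 lists the questions that remain.

\section{Preliminaries}
We refer to \cite{Ziegler} for polytopes and to \cite{Hudson} for PL topology. Throughout, $d$ is fixed, $n$ is large, and implied constants depend only on $d$.

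\subsection{Polytopes and spheres}
We use two facts about polytopes. First, by Gale's evenness condition, every union of $k$ disjoint pairs $\{i,i+1\}$ is a facet of the cyclic polytope $C(n,2k)$. Second, a small generic perturbation of the vertices of a polytope makes it simplicial, and keeps all its vertices and all its facets that are simplices.

We write $*$ for the join, $\overline{V}$ for the simplex on $V$, and $\Delta\backslash\Lambda$ for the complex generated by the facets of $\Delta$ that are not in $\Lambda$. Paths are regarded as $1$-dimensional complexes. By Newman's theorem, removing a full-dimensional PL ball from a PL sphere leaves a PL ball. This gives the following lemma.

\begin{lemma}\label{lem:glue}
If two PL $e$-spheres $\Sigma$ and $\Sigma'$ intersect in a PL $e$-ball $O$, then $(\Sigma\backslash O)\cup(\Sigma'\backslash O)$ is a PL $e$-sphere.
\end{lemma}

\begin{lemma}\label{lem:push}
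Let $\Sigma$ be a PL sphere containing $P*A$, where $P$ is a path, $A$ is a PL ball, and $\dim(P*A)=\dim\Sigma$. Let $E$ be a triangulated disk with $E\cap\Sigma=P$, bounded by $P$ and another path $P'$ with the same ends. Then replacing $P*A$ by $(P'*A)\cup(E*\partial A)$ gives a PL sphere.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:glue} to $\Sigma'=\partial(E*A)$, which meets $\Sigma$ exactly in $P*A$.
\end{proof}

We call this operation \emph{pushing $P*A$ across $E$}. Any edge that it creates between two old vertices is an edge of $E$.

\subsection{Independent sets}
For completeness, we recall the proof of the known lower bound.

\begin{lemma}\label{lem:lower}
For $d\geq4$, $\alpha^S_d(n)=\Omega(n^{\lceil d/2\rceil/(d-1)})$.
\end{lemma}
\begin{proof}
A simplicial $(d-1)$-sphere has $O(n^{\lfloor d/2\rfloor})$ facets \cite{Stanley}. Select each vertex with probability $q=cn^{-(\lfloor d/2\rfloor-1)/(d-1)}$, and delete one vertex from each selected facet. For small $c$, at least $qn/2$ vertices remain in expectation.
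\end{proof}

We also need the following special case of the container theorem of Saxton and Thomason \cite[Corollary 3.6]{ST}.

\begin{theorem}\label{thm:containers}
There is $c=c(d)>0$ with the following property. Let $H$ be a $d$-uniform hypergraph with $v$ vertices and average degree $D$. Let $0<\delta<1/2$ and $0<\rho<c$, and suppose that every pair of vertices lies in at most $c\delta D\rho^{d-1}$ edges. Then there is a family $\mathcal C$ of vertex sets such that every independent set lies in a member of $\mathcal C$, every member spans at most $\delta e(H)$ edges, and $\log|\mathcal C|\leq c^{-1}v\rho\log(1/\delta)\log(1/\rho)$.
\end{theorem}

\section{Transversal ratios of polytopes}
\subsection{Dimension $4$}
Let $\pi$ be a permutation of $[n]$. A \emph{diamond} is a quadruple $i_1<i_2<i_3<i_4$ such that $\pi(i_3)<\pi(i_1)<\pi(i_4)<\pi(i_2)$ and the rectangle $[i_1,i_4]\times[\pi(i_3),\pi(i_2)]$ contains no other point $(i,\pi(i))$.

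\begin{lemma}\label{lem:diamond}
The points $p_i=(10^{i},10^{-i},10^{\pi(i)},10^{-\pi(i)})$, $i\in[n]$, are in convex position, and every diamond is the vertex set of a facet of their convex hull.
\end{lemma}
\begin{proof}
The first two coordinates trace a strictly convex curve, so the points are in convex position. Given a diamond, rescale each coordinate so that its maximum over the four points is $1$. The four maxima are attained at $i_4,i_1,i_2,i_3$, respectively. In this order the four points are the rows of a matrix $I+E$, where $E$ has zero diagonal and entries in $[0,1/10]$. This matrix is invertible, and the solution of $(I+E)w=\mathbf 1$ satisfies $\|w-\mathbf 1\|_\infty\leq3/7$. Every other $p_i$ has positive coordinates, one of which is at least $10$. Hence $\langle w,p_i\rangle>1$.
\end{proof}

\begin{theorem}\label{thm:four}
$\alpha^P_4(n)=O\big(n(\log\log n)^{2/3}(\log n)^{-1/3}\big)$. In particular, $\tau^P_4=\tau^S_4=1$.
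\end{theorem}
\begin{proof}
For a small constant $c>0$, let
\[
K=\lfloor c(\log n)^{1/3}(\log\log n)^{-2/3}\rfloor,\qquad s=\lceil16n/K\rceil,\qquad t=\Big\lfloor\frac{\log n}{2\log 4K}\Big\rfloor.
\]
By Lemma \ref{lem:diamond} and a perturbation, it suffices to find $\pi$ for which every $s$-subset of $[n]$ contains a diamond. Give each $i\in[n]$ an independent uniform word of length $t$ over $\{0,\dots,4K-1\}$. Let $\pi$ rank the words lexicographically, breaking ties arbitrarily.

Fix an $s$-set $S$ and $0\leq j<t$, and condition on the first $j$ digits of all words. These digits divide $[n]$ into at most $(4K)^j\leq\sqrt n$ classes. In each class, split the elements of $S$ into consecutive quadruples, leaving at most three over. This gives at least $s/8$ quadruples. The \emph{span} of a quadruple consists of all elements of its class from its first element to its last. The spans are disjoint, so at least $s/8-n/K\geq s/16$ of them have at most $K$ elements.

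Suppose that for some $0\leq g<K$ the next digits of such a quadruple are $4g+1$, $4g+3$, $4g$, $4g+2$, in this order, and that the other elements of its span get digits outside $[4g,4g+3]$. Then the quadruple is a diamond, whatever the later digits are. This event has probability at least $K(4K)^{-4}(1-1/K)^K\geq2^{-10}K^{-3}$, independently for different spans.

Multiplying over $j$, the probability that $S$ contains no diamond is at most $\exp(-2^{-14}ts/K^3)$. There are at most $(en/s)^s\leq K^s$ sets $S$, and $t>2^{14}K^3\log K$ if $c$ is small. The union bound completes the proof.
\end{proof}

\subsection{Dimensions $5$ and higher}
The next lemma is a variant of the construction in \cite{DL}.

\begin{lemma}\label{lem:lift}
Let $d\geq5$, and let $V\subset\R^2$ be a finite set that is not contained in a line. There is a placement of $V$ in convex position in $\R^d$ such that every non-vertical line with exactly $d$ points of $V$ gives a simplex facet.
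\end{lemma}
\begin{proof}
For small $\eta>0$, put $z=y+\eta x^3$ and send $(x,y)$ to $(x,x^2,z,xz,z^2,x^5,\dots,x^{d-1})$. The functions $(x-x_0)^2+(z-z_0)^2$ show that the images are in convex position.

Suppose that the line $y=sx+t$ has exactly $d$ points of $V$. Let $\sum_{i<d}f_ix^i$ agree with $x^6$ at these points, and put $\lambda=z-sx-t$. Then
\[
\lambda^2-\eta\lambda(f_3+f_4x)-\eta^2\sum_{i\neq3,4}f_ix^i
\]
is an affine function on $\R^d$. On the line we have $\lambda=\eta x^3$, so this function vanishes at the $d$ points. At the other points of $V$ it is positive when $\eta$ is small. The $d$ images are affinely independent, because on the line each of $1,x,\dots,x^{d-1}$ is the restriction of an affine function.
\end{proof}

\begin{theorem}\label{thm:five}
For $d\geq5$, $\alpha^P_d(n)=O\big(n^{1-1/(7(d-1)^2)}\big)$.
\end{theorem}
\begin{proof}
Let $a$ be the least integer with $\nu:=a^{7(d-1)^2}\geq2n$, and let $b=a^{7d(d-1)}$. Consider the lines with slope in $[b]$ that meet the grid $G=[a]\times[ab]$. There are at most $2ab$ of each slope. Let $H$ be the hypergraph of all $d$-subsets of $G$ that lie on one of these lines.

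We have $e(H)\leq2a^{d+1}b^2$, and every pair of points lies in at most $a^d$ edges. A set of at least $4dab$ points spans at least $2ab$ edges of each slope, and so at least $2ab^2$ edges in all. In particular, the average degree of $H$ is at least $b/a$. Thus Theorem \ref{thm:containers} applies with $\delta=a^{-d}/4$ and $\rho=a^{3-7d}$. Every member of $\mathcal C$ has fewer than $4dab$ points, and $\log|\mathcal C|=O(\nu a^{-2}\log^2a)$.

Select each point of $G$ with probability $a^{5-7d}$. The expected number of selected points is $\nu$, and the expected number of selected $(d+1)$-subsets of our lines is at most $2\nu a^{-d}$. By Chernoff's bound and a union bound, with probability $1-o(1)$ every member of $\mathcal C$ has at most $8d\nu/a$ selected points. Delete a point from each selected $(d+1)$-subset. For some outcome, this leaves a set containing $n$ points $V$ such that none of our lines has more than $d$ points of $V$, while any subset of $V$ with more than $8d\nu/a$ points contains an edge of $H$. Now apply Lemma \ref{lem:lift} and perturb.
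\end{proof}

\section{Retriangulating joins of paths}
Fix $k\geq2$, and let $\Sigma$ be a PL $(2k-1)$-sphere. A \emph{room} is a subcomplex $R_1*\dots*R_k$ of $\Sigma$ whose \emph{factors} $R_i$ are paths. A facet of a room consists of one edge from each factor. In this section we show how to change the factors without disturbing any facet outside the room. Rooms that share no facets can therefore be treated one after another.

The simplest change is to \emph{subdivide} an edge $e$ of a factor within the room. To do so, push the join of $e$ with the other factors across a triangle with one new vertex. More general changes are described by planar drawings.

\begin{definition}
Draw a path $P\subset\Sigma$ from $a$ to $b$ along a horizontal line. An \emph{arc} is a path with both ends on $P$ whose interior vertices are new. An arc with no interior vertices is a \emph{chord}. A \emph{diagram} on $P$ consists of
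\begin{itemize}
\item distinct arcs, drawn above and below the line without crossings, such that no chord is an edge of $\Sigma$, and
\item a path $Q$ from $a$ to $b$ in the union of $P$ and the arcs.
\end{itemize}
Its \emph{cost} is the number of new vertices plus the number of bounded faces of the drawing that are not triangles.
\end{definition}

\begin{lemma}\label{lem:move}
Let $P*R_2*\dots*R_k$ be a room, and consider a diagram on $P$ with path $Q$. Keeping all facets outside the room, we can retriangulate $\Sigma$ so that it contains, in place of this room, the room $Q*R_2'*\dots*R_k'$. Here $R_i'$ is $R_i$ with its two ends replaced by new vertices. The number of new vertices is at most the cost plus $O(1)$. The only edges created between old vertices are the chords.
\end{lemma}
\begin{proof}
Add to the drawing a path $P^+=(a,v^+,b)$ above everything and a path $P^-=(a,v^-,b)$ below everything, where $v^\pm$ are new. The resulting plane graph is $2$-connected, so its faces are bounded by cycles. Cone each non-triangular bounded face from a new vertex. This gives a triangulated disk $D$ with $D\cap\Sigma=P$. The path $P$ cuts $D$ into two disks $D^\pm$, bounded by $P\cup P^\pm$. Let $E\subset D$ be the disk bounded by $Q\cup P^+$.

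For $i\geq2$, subdivide both end edges of $R_i$ within the room. It becomes $(x_i,x_i',\dots,y_i',y_i)$, and $R_i'$ is the part from $x_i'$ to $y_i'$. With all indices running from $2$ to $k$, put
\begin{align*}
B&=\bigjoin_iR_i', & A^+&=\bigjoin_i\,(R_i'\cup y_i'y_i),\\
H&=\bigcup_i\Big(x_i'*\bigjoin_{j\neq i}R_j'\Big), & A^-&=\Big(\bigjoin_i\,(x_ix_i'\cup R_i')\Big)\backslash B.
\end{align*}
These are PL balls. For $B$ and $A^+$ this is clear. If every $R_i'$ is a single edge, then $H=\overline{\{x_i'\}_i}*\partial\overline{\{y_i'\}_i}$, and $A^-$ is the join of $\overline{\{x_i'\}_i}$ with the boundary of a cross-polytope minus one facet. The general case follows by subdividing edges. Directly from the definitions,
\begin{equation}\label{eq:H}
B\cap\partial A^+=A^+\cap A^-=H\subseteq\partial A^-\cap\partial B.
\end{equation}

Push $P*A^+$ across $D^+$, and then push $P*A^-$ across $D^-$. The resulting sphere $\Sigma_1$ contains $P^+*A^+$ and $D^\pm*\partial A^\pm$. By \eqref{eq:H}, it therefore contains
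\[O=(P^+*B)\cup(E*H).\]
This is a PL $(2k-1)$-ball, because it is the union of two such balls that meet in the ball $P^+*H$ of codimension one in their boundaries.

We claim that $\Sigma_1\cap\partial(E*B)=O$. A face of $E*B$ outside $O$ has the form $F\cup G$, with $F$ a face of $E$ that is not in $P^+$, and $G$ a face of $B$ that is not in $H$. By \eqref{eq:H}, $G$ is interior to $A^+$ and is not in $A^-$. So neither push adds $F\cup G$. If $F\notin P$, then $F\cup G$ was not a face to begin with. If $F\in P$, then $F\cup G$ is interior to $P*A^+$, and the first push removed it. This proves the claim.

By Lemma \ref{lem:glue}, we may replace $O$ with $\partial(E*B)\backslash O$, which contains $Q*B$. Every facet that we removed was in the room or was created along the way. Every added face is the union of a face of $D$ and a face of the join of the other factors, apart from those added by the initial subdivisions. This gives the statement about edges.
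\end{proof}

We use three consequences. The first reorders a factor at the price of a few vertices per piece.

\begin{lemma}\label{lem:sort}
Let $U_1,\dots,U_e$ be vertex-disjoint subpaths of a factor that avoid its ends. Using $O(e\log(2e))$ new vertices and no chords, we can replace this factor by a path that traverses $U_1,\dots,U_e$ in any prescribed order, each in its original direction. Consecutive subpaths are separated by new vertices. No new vertex of this path is adjacent to an interior vertex of any $U_i$. The other factors change only at their ends.
\end{lemma}
\begin{proof}
All arcs in this proof have one interior vertex. Color the $U_i$ with $0$ and $1$. Start at $a$ and traverse those of color $0$ from left to right, using arcs above the line. Pass to the right end of the last subpath of color $1$, by an arc above the line if it lies to the right and below the line otherwise. Traverse the subpaths of color $1$ from right to left, using arcs below the line. Finish with an arc to $b$ below all the others. This is a diagram of cost $O(e)$.

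A second diagram of the same kind, with just two subpaths, reverses the portion of color $1$. Together the two diagrams move color $0$ ahead of color $1$, and they preserve the order and directions within each color. (If only one color occurs, simply join the $U_i$ by arcs above the line.) Apply Lemma \ref{lem:move} in this way once for each binary digit of the target positions, starting with the least significant. The arcs never end at an interior vertex of a $U_i$, which gives the statement about adjacency.
\end{proof}

The second consequence creates many new edges with almost no new vertices. Consider a subpath with vertices $0,1,\dots,\ell+1$, and let $1\leq N\leq\ell/4$. The \emph{midpoint} of a pair $\{x,y\}$ is $\lfloor(x+y)/2\rfloor$. The zigzag
\[Z(c,R)=(c-R,\ c+R,\ c-R+1,\ c+R-1,\ \dots,\ c+1,\ c)\]
triangulates the polygon on $[c-R,c+R]$, and all of its edges have midpoint $c$.

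\begin{definition}\label{def:hook}
Let $c\in[\ell]$ and $R=\min(N,c,\ell+1-c)$. The \emph{partner} of $c$ is $c'=c+N$ if $c\leq\ell/2$, and $c'=c-N$ otherwise. The \emph{hook} with center $c$ and radius $N$ consists of the chords of $Z(c,R)$, drawn above the line, and the chords of $Z(c',N)$, drawn below it. The path $Q$ passes through the hook as follows.
\begin{itemize}
\item If $c'>c$, it follows $Z(c,R)$ from $c-R$ to $c$, and then takes the chord to $c+2N$.
\item If $c'<c$, it takes the chord from $c-2N$ to $c$, and then follows $Z(c,R)$ backwards as far as $c+R$.
\end{itemize}
Elsewhere $Q$ follows the original path.
\end{definition}

A hook lies in $[c-2N,c+2N]\cap[0,\ell+1]$, and its chords have midpoint $c$ or $c'$. Its path $Q$ contains every pair $\{x,y\}\subset[\ell]$ with midpoint $c$ and $|x-y|<N$. Any number of disjoint hooks form a diagram of cost $0$, provided that their chords are not yet edges.

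The third consequence is needed only for odd $d$.

\begin{lemma}\label{lem:fans}
Let a PL $2k$-sphere contain $Q_1*\dots*Q_{k-1}*R*z$, where $z$ is a vertex and the other factors are paths. Cut each $Q_i$ into consecutive subpaths, and let $B_1,B_2,\dots$ be the joins of one subpath from each $Q_i$, in lexicographic order. Suppose that $R$ consists of a path $I$, then a vertex $g$, then one more vertex, and then a path containing vertices $w_1,\dots,w_e$ in this order. Suppose also that no $w_j$ is adjacent to a vertex of $I$, and that $g$ has only two neighbors among the vertices of $R$.

Then for any $i_1<\dots<i_e$ we can retriangulate, without new vertices and keeping all facets outside the given join, so that the sphere contains $I*w_j*B_{i_j}$ for all $j$. Every new edge contains $g$ or joins some $w_j$ to $I$.
\end{lemma}
\begin{proof}
The union $B_{\geq i}$ of $B_i,B_{i+1},\dots$ is a PL ball. Indeed, when all the subpaths are edges, the reversed lexicographic order is a shelling, and the general case follows by subdividing edges.

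For $j=1,\dots,e$, make two pushes. First, let $P$ be the current path from $g$ to $w_j$, and push $P*B_{\geq i_j}*z$ across the fan with apex $g$. This replaces $P$ by the edge $gw_j$. Second, let $P$ be the path $(I,g,w_j)$, and push $P*B_{i_j}*z$ across the fan with apex $w_j$. By the hypotheses, the chords of both fans are new edges. Since $B_{i_j}\subset\partial(B_{i_j}*z)$, the second push creates $I*w_j*B_{i_j}$. The join of the path $(I,g,w_j,\dots)$ with $B_{\geq i_j+1}*z$ is still present, so we can continue. All removed facets contain $z$, so the facets of $I*w_j*B_{i_j}$ survive.
\end{proof}

\section{Transversal numbers of spheres}
This section proves the following theorem. Its lower bound is Lemma \ref{lem:lower}.

\begin{theorem}\label{thm:spheres}
Let $d\geq4$ and $\beta=\lceil d/2\rceil/(d-1)$. Then
\[\Omega(n^\beta)\leq\alpha^S_d(n)\leq n^\beta\exp\big(O(\sqrt{\log n}\,\log\log n)\big).\]
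The upper bound is attained by PL spheres.
\end{theorem}

Let $k=\lfloor d/2\rfloor$. The plan is to place most of the vertices on about $n^\beta$ short paths, and to arrange these paths in the factors of many rooms. We then insert random hooks, so that a large set $S$ contains an edge of most factors. A room in which all $k$ factors have such an edge gives a facet inside $S$ when $d=2k$. When $d=2k+1$, Lemma \ref{lem:fans} supplies the last vertex. Since $S$ may be concentrated in a small part of the sphere, we do this at all scales.

\subsection{The initial sphere}
Put
\[
\eps=\frac1{12k},\qquad L=\lceil\log^2n\rceil,\qquad \mu=2^{\lceil\sqrt{\log n}\rceil},\qquad M=\mu^k,\qquad h=\mu L^{12}.
\]
We begin with a combinatorial pattern that tells us which rooms to build.

\begin{lemma}\label{lem:design}
There is a coloring $\chi$ of the pairs in $[M]$ with colors $0,\dots,L$, and a family $\mathcal D$ of tuples $(X_1<\dots<X_k<W)$ in $[M]$, with the following properties.
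\begin{enumerate}
\item In each tuple, the pair $X_kW$ has a nonzero color, called the color of the tuple. All other pairs have color $0$.
\item For fixed $X_1,\dots,X_{k-1}$, the pairs $X_kW$ that occur form a matching. In particular, $|\mathcal D|\leq M^k$.
\item For every $i\in[L]$, every $h$-set $H\subseteq[M]$, and every set $F$ of at most $2Lh$ pairs, some tuple of color $i$ lies in $H$ and contains no pair from $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Color the pairs independently, using $0$ with probability $1/2$ and each other color with probability $1/(2L)$. Call an increasing $(k+1)$-tuple an \emph{$i$-pattern} if it satisfies part 1 with color $i$. This has probability $\Omega(1/L)$. An $L^3$-set contains $\Omega(L^6)$ tuples no two of which share a pair, so it has no $i$-pattern with probability $\exp(-\Omega(L^5))$. By the union bound, we may fix $\chi$ so that every $L^3$-set contains an $i$-pattern for every $i$. By double counting, every $h$-set contains at least $(h/L^3)^{k+1}$ $i$-patterns. At least $Z=\frac12(h/L^3)^{k+1}$ of them avoid $F$, since $F$ excludes at most $2Lh^k$.

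For each $(k-1)$-set $\sigma$, choose an independent uniform perfect matching of $[M]$. Let $\mathcal D$ consist of the patterns that begin with some $\sigma$ and end with a pair of its matching. Parts 1 and 2 hold.

A uniform perfect matching misses a given graph with $e$ edges on $h$ vertices with probability at most $\exp(-e^2/(4h^2M))$. Indeed, while at least $e/2$ edges remain among the unexposed vertices, expose the mate of a vertex lying in at least $e/h$ of them. Each step finds an edge of the graph with probability at least $e/(hM)$. Each step removes at most $2h$ edges, so there are at least $e/(4h)$ steps.

Given $i$, $H$ and $F$, apply this bound for each of the at most $h^{k-1}$ sets $\sigma\subset H$. By the Cauchy--Schwarz inequality, part 3 fails with probability at most $\exp(-Z^2/(4h^{k+1}M))\leq\exp(-hL^6/16)$. There are only $\exp(O(hL^2))$ choices of $i$, $H$ and $F$.
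\end{proof}

Let $J$ be the least integer such that $m:=M^J\geq n^\beta$. Thus $J=O(\sqrt{\log n})$. Put
\[\ell=\lfloor n/m\rfloor-M^kL^3=n^{1-\beta+o(1)}.\]
Take $m$ disjoint paths, called \emph{units}, each with vertices in positions $0,1,\dots,\ell+1$. The vertices in positions $1,\dots,\ell$ are \emph{real}. All other vertices in the construction are \emph{auxiliary}.

Regard the units as the leaves of a complete $M$-ary tree. A \emph{class of height $j$} is the set of $M^j$ units below a node of height $j$. Identify the children of each node with $[M]$. Then $\chi$ colors the pairs of sibling classes, and $\mathcal D$ specifies \emph{tuples} of sibling classes.

\begin{lemma}\label{lem:initial}
There is a PL $(2k-1)$-sphere containing all the units, with $O(mM^kL)$ auxiliary vertices, such that the following hold.
\begin{enumerate}
\item Each tuple $(X_1,\dots,X_k,W)$ has a room, and no two of these rooms share a facet. For $a<k$, the $a$-th factor traverses the units of $X_a$, and the last factor traverses those of $X_k$ and $W$. Units are traversed in increasing order of position. If the classes have positive height, the ends of the factors are not in units.
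\item Each unit is an induced path.
\item If $\chi(XW)\neq0$, no edge joins a unit of $X$ to a unit of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\partial C(4M+4k-4,2k)$. Let $P$ be the path $(1,\dots,4M)$. Let $P_X$ be its subpath $(4X-3,\dots,4X)$, and let $e_X$ be the middle edge of $P_X$. Split the remaining vertices into two intervals $\sigma$ and $\sigma'$ of size $2k-2$. The sphere contains $P*\overline\sigma$ and $P*\overline{\sigma'}$. For all $X_1<\dots<X_{k-1}<M$, it also contains the room
\[P_{X_1}*\dots*P_{X_{k-1}}*(4X_{k-1}+1,\dots,4M).\]
No two of these subcomplexes share a facet.

In each such room, use Lemma \ref{lem:sort} to place $e_W$ right after $e_{X_k}$, for all tuples that begin with $X_1,\dots,X_{k-1}$. Part 2 of Lemma \ref{lem:design} makes this possible. Each tuple now has its own room $e_{X_1}*\dots*e_{X_{k-1}}*(e_{X_k},\dots,e_W)$. Next, whenever $\chi(XW)\neq0$, stellarly subdivide all edges between $e_X$ and $e_W$. By part 1 of Lemma \ref{lem:design}, these edges lie in none of the rooms of the tuples. They do not lie in $P*\overline\sigma$ or $P*\overline{\sigma'}$ either. Call the resulting sphere $\Lambda$. It has $O(M^kL)$ vertices.

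We now define spheres $\Sigma_j$, each containing the join of $\overline\sigma$ with a path $P^j$ through $M^j$ units. Let $P^0$ be a unit. To obtain $\Sigma_j$, subdivide each edge $e_X$ of $\Lambda$ into a copy of $P^{j-1}$, and let $P^j$ be the resulting subdivision of $P$. The join of this copy with $\overline{\sigma'}$ is an induced ball. If $j\geq2$, then for each $X$ identify this ball with the ball $P^{j-1}*\overline\sigma$ in a fresh copy of $\Sigma_{j-1}$, and apply Lemma \ref{lem:glue}.

The gluing removes no facet of a room or of $P^j*\overline\sigma$. It adds no edge between the paths of different children. Within the path of one child, the edges are those of $\Sigma_{j-1}$. By induction, $\Sigma_J$ has the required properties.
\end{proof}

\subsection{Random choices}
Let $\lambda=1$ if $d$ is even. If $d$ is odd, let $\lambda$ be the least power of $2$ with $\lambda^k\geq8\ell$. Put $r_j=\lambda\mu^j$. For even $d$ we have $r_J\ell\leq m^{1/k}n/m\leq n^\beta$. For odd $d$ we have $r_J\ell=O(n^{1/k}\ell)=O(n^\beta)$. Hence in both cases
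\begin{equation}\label{eq:sizes}
r_j\ell+M^j=O(m\mu^{j-J})\qquad(0\leq j\leq J).
\end{equation}

To a color $i\in[L]$ we attach the numbers
\[u=2^i,\qquad p=u^{k-1},\qquad N=\lfloor\eps p/8\rfloor.\]
The color is \emph{admissible} if $N\geq1$ and $p\leq\ell$. When a height $j$ and a color $i$ are understood, we write $r=r_j$ and $y=Lrp$. A tuple is \emph{active} if its color is admissible and $y\leq M^j$. In that case $j\geq1$. Also $u$ divides $r$, since both are powers of $2$ and $rp\leq M^j\leq r^k$.

We make three random choices.

\medskip\noindent\textbf{Blocks.} For each ordered pair $(X,W)$ of distinct siblings, put each unit of $X$ into one of $r$ numbered \emph{blocks}, uniformly and independently.

In an active tuple $t=(X_1,\dots,X_k,W)$, the class $X_a$ uses the blocks of the pair $(X_a,W)$. Group them into $u$ \emph{parts} of $r/u$ consecutive blocks. A \emph{box} is a choice of one block from each $X_a$, and a \emph{chamber} is a choice of one part from each $X_a$. A block of $X_a$ lies in $p$ chambers. These are indexed by the parts of the other $k-1$ classes, and we call the $p$ indices \emph{pages}.

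An \emph{$a$-cell} is the set of boxes with a given block of $X_a$ and a given page. For each $a$, the $rp$ $a$-cells divide the $r^k$ boxes equally. A set of boxes is \emph{sparse} if it is a union of cells, with at most $2\eps rp$ $a$-cells for each $a$. There are at most $2^{krp}$ sparse sets, and each contains at most $r^k/6$ boxes.

\medskip\noindent\textbf{Hooks.} A unit lies in $X_1\cup\dots\cup X_k$ for at most $\theta:=LM^k$ active tuples $t$. Give each real vertex of the unit at most one label, independently, so that each label $t,t^+,t^-$ has probability $1/(3\theta)$. Call a position $c$ a \emph{center for $t$} if it has label $t$ and its partner $c\pm N$ has the corresponding label $t^\pm$. Here $N$ is given by the color of $t$.

Go through the centers for $t$ in the unit from left to right. Give each a uniformly random page among those not already given to a center for $t$ within distance $4N$. At most $4N\leq\eps p/2$ pages are excluded. Each center carries a hook of radius $N$. Hooks for the same tuple on the same page are disjoint. The labels ensure that no two hooks in a unit use the same midpoint, so no two share a chord.

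\medskip\noindent\textbf{Apexes} (only for odd $d$). For each active tuple $t$, order its boxes so that each $k$-cell is an interval, ordered lexicographically. Take the tuples one at a time, and for each take the units of $W$ one at a time. Assign to the unit $\ell$ consecutive boxes in one $k$-cell, and match them in order with its real vertices. Choose the interval uniformly at random, subject to two conditions:
\begin{itemize}
\item it is disjoint from the intervals already chosen for $t$;
\item its block of $X_k$ has not been assigned to the same unit in an earlier tuple with the same $X_k$ and $W$.
\end{itemize}
The ends of the cells exclude at most $\ell rp\leq\ell M^j$ starting boxes. The two conditions exclude at most $2\ell M^j$ and $M^kr^{k-1}$ more. Since $r^k\geq8\ell M^j$ and $r=n^{\Omega(1)}$, at least $r^k/2$ starting boxes are always available.

\medskip
Put $\kappa=\theta^3$ and $K=\kappa^3$. A \emph{cluster of color $i$} is a set of $K$ real vertices within $N$ consecutive positions of one unit.

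\begin{lemma}\label{lem:random}
The choices can be made so that the following hold for all heights and all admissible colors $i$.
\begin{enumerate}
\item Let $Y$ be a set of $y$ units of a class $X$. For all but fewer than $L$ siblings $W$, at most $\eps r$ blocks of the pair $(X,W)$ contain fewer than $p$ units of $Y$.
\item Let $t$ be an active tuple of color $i$, and take $p$ clusters of color $i$ in distinct units of some $X_a$. Then all but at most $\eps p$ pages are given to a center for $t$ that is the midpoint of two vertices of one of these clusters.
\item Let $d$ be odd, and let $Y$ be a set of $y$ real vertices in distinct units of a class $W$. Then fewer than $L$ active tuples of color $i$ ending in $W$ match all of $Y$ with boxes of a single sparse set.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $n^{O(1)}$ classes, colors and tuples. It suffices to show that for each of them the failure probability is $n^{-\omega(1)}$. Note that $y\geq L$ and $\log n=o(L)$.

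For part 1, a fixed set of $\lceil\eps r\rceil$ blocks receives on average $Lp\lceil\eps r\rceil\geq\eps y$ units of $Y$. By Chernoff's bound, a given $W$ is exceptional with probability at most $2^re^{-\eps y/8}\leq e^{-\eps y/16}$. These events are independent for different $W$. So part 1 fails with probability at most $n^yM^Le^{-\eps yL/16}$.

For part 2, we pass to small subsets with many distinct sums, as is done for random Cayley graphs in \cite{Alon}. Each cluster contains a $\kappa$-subset whose $\binom\kappa2$ pairwise sums are distinct: choose its elements greedily, noting that fewer than $\kappa^3$ values are forbidden at each step. This subset has at least $\binom\kappa2/2$ distinct midpoints. They differ by less than $N$, so they and their partners are all distinct. Hence they are centers for $t$ independently, each with probability $(3\theta)^{-2}$.

Fix $p$ such subsets in distinct units, and a set of $\lceil\eps p\rceil$ pages. Given all earlier choices, a center receives one of these pages with probability at least $\eps/2$. So the probability that none of our midpoints receives one of them is at most
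\[\Big(1-\frac{\eps}{18\theta^2}\Big)^{p\binom\kappa2/2}=\exp(-\Omega(p\kappa\theta)).\]
There are at most $n^{p\kappa}2^p$ choices of the subsets and the pages, and $\theta\geq L$.

For part 3, fix $Y$, a set of $L$ tuples, and a sparse set for each of them. Given all earlier choices, a vertex of $Y$ is matched with a box of the sparse set with probability at most $(r^k/6)/(r^k/2)=1/3$. So part 3 fails with probability at most $n^y(M^k2^{krp})^L3^{-yL}=n^yM^{kL}2^{ky}3^{-yL}$.
\end{proof}

\subsection{The construction}
Fix choices as in Lemma \ref{lem:random}. Start with the sphere of Lemma \ref{lem:initial}, and carry out the following steps in the rooms of all active tuples.

\medskip\noindent\textbf{Step 1.} Use Lemma \ref{lem:sort} to list the units of $X_a$ block by block in the $a$-th factor. If $d$ is odd, then in the last factor follow each block by the units of $W$ whose boxes use that block, in the order of their boxes.

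Subdivide $O(r)$ edges between the blocks, so that each factor is a concatenation of $r$ subpaths, one for each block. Each subpath should have at least one edge and should have its ends outside the units. The room now splits into $u^k$ smaller rooms, one for each chamber, and no two of them share a facet.

\medskip\noindent\textbf{Step 2.} In the room of each chamber, apply Lemma \ref{lem:move} to each factor in turn. For the $a$-th factor, use the diagram formed by all hooks for $t$ that lie in its units from $X_a$ and whose page is that of the chamber.

The chords of these diagrams are not yet edges. Indeed, the units were induced paths, Step 1 used no chords, each hook is used in one chamber only, and no two hooks share a chord.

If $d$ is even, we stop here.

\medskip\noindent\textbf{Step 3} (only for odd $d$). Consider a chamber and a nonempty block of $X_k$ in it. Let $I$ be the current subpath from the start of the first unit of this block to the end of its last unit. Within the room of the chamber, subdivide the edge following $I$ by a new vertex $g$. Do this for all chambers and blocks, and then take the suspension of the sphere. Let $z$ be one of the two suspension vertices.

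For each chamber and block, apply Lemma \ref{lem:fans} to $I$, $g$, and the vertices of $W$ matched with boxes of the corresponding $k$-cell. Take the $B_i$ to be the joins of the subpaths of the blocks in the first $k-1$ factors, and give each vertex $w$ the $B_i$ named by its box. The joins used by different applications share no facets.

We check that $w$ is not adjacent to any vertex $v$ of $I$ at that moment. If $v$ was added in Step 1, this follows from Lemma \ref{lem:sort}, since $w$ is used only once for this tuple. Otherwise $v$ lies in a unit of $X_k$. Then $vw$ is not an edge of the initial sphere, by part 3 of Lemma \ref{lem:initial}, and it is not created in Step 1 or 2. In Step 3 it could only be created by a tuple with the same $X_k$ and $W$. All such tuples use the same blocks of $X_k$, and they assign different blocks to the unit of $w$.

\medskip
We now have a PL $(d-1)$-sphere with the following property.
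\begin{quote}
$(\ast)$\quad Take a box of an active tuple. From each of its $k$ blocks, choose an edge that lies in a unit of that block and on the path $Q$ of the box's chamber. If $d$ is even, the union of these edges is a facet. If $d$ is odd and a vertex $w$ is matched with the box, the union of these edges and $w$ is a facet.
\end{quote}

An active tuple of height $j$ adds $O(M^jL+r)$ vertices in Step 1, $O(u^k)$ in Step 2, and at most $rp$ in Step 3. Since $u^k\leq rp\leq M^j$, the sum is $O(M^jL)$. There are at most $M^k\cdot m/M^{j+1}$ tuples of height $j$. So the sphere has $O(mM^kL^2)$ auxiliary vertices, and by the choice of $\ell$ it has at most $n$ vertices in all.

Bring the number of vertices up to $n$ by stellar subdivisions of facets that contain an auxiliary vertex. This keeps all facets that consist of real vertices. Call the resulting sphere $\Delta$. It has $n-m\ell=O(mM^kL^3)$ auxiliary vertices.

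\subsection{Independent sets}
Let $S$ be an independent set of real vertices of $\Delta$. For an admissible color $i$, call a class \emph{$i$-rich} if at least $y=Lrp$ of its units contain a cluster of color $i$ that lies in $S$. Call a class \emph{rich} if it is $i$-rich for some $i$.

\begin{lemma}\label{lem:poor}
A class of height $j$ that is not rich contains $O(KL^2m\mu^{j-J})$ vertices of $S$.
\end{lemma}
\begin{proof}
If a unit contains no cluster of an admissible color $i$ in $S$, then it has at most $K\lceil\ell/N\rceil=O(K\ell/p)$ vertices of $S$. For the largest admissible color we have $p=\Omega(\ell)$. So the units with no cluster of any admissible color contribute $O(KM^j)$ vertices.

For any other unit, let $i$ be the least admissible color of a cluster in it. Either $i-1$ is admissible or $p=O(1)$. In both cases the unit has $O(K\ell/p)$ vertices of $S$. Fewer than $Lrp$ units have a given $i$, so these units contribute $O(KL^2r\ell)$ vertices in total. Now use \eqref{eq:sizes}.
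\end{proof}

\begin{lemma}\label{lem:rich}
Every class has fewer than $hL$ rich children.
\end{lemma}
\begin{proof}
Otherwise there is a color $i$ and a set $H$ of $h$ siblings that are all $i$-rich. For each $X\in H$, fix $y$ units that contain clusters of color $i$ in $S$, and fix one vertex of $S$ in each of these units.

Let $F$ consist of the pairs $XW$ such that $X\in H$ and $W$ is exceptional for the fixed units of $X$ in part 1 of Lemma \ref{lem:random}. If $d$ is odd, add to $F$ the pair $X_kW$ of every tuple that ends in some $W\in H$ and is exceptional for the fixed vertices of $W$ in part 3. Then $|F|\leq2Lh$. By Lemma \ref{lem:design}, some tuple $t=(X_1,\dots,X_k,W)$ of color $i$ lies in $H$ and avoids $F$. It is active, because its classes have at least $y$ units.

Call an $a$-cell \emph{good} if, in its chamber, some unit of its block has an edge of the path $Q$ with both ends in $S$. All but $\eps r$ blocks of $X_a$ contain at least $p$ of the fixed units. For each such block, part 2 of Lemma \ref{lem:random} and the remark after Definition \ref{def:hook} show that all but $\eps p$ pages give good cells. Hence at most $2\eps rp$ $a$-cells are not good. The union of the cells that are not good, over all $a$, is therefore a sparse set.

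Some box lies outside this sparse set. If $d$ is odd, then by the choice of $t$ some such box is matched with a vertex of $S$. In either case, $(\ast)$ gives a facet contained in $S$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Write the largest number of vertices of $S$ in a class of height $j$ as $\gamma_jm\mu^{j-J}$. A unit has $\ell$ real vertices, so $\gamma_0=O(1)$ by \eqref{eq:sizes}. Since $hL=\mu L^{13}$, Lemmas \ref{lem:poor} and \ref{lem:rich} give
\[\gamma_{j+1}\leq L^{13}\gamma_j+O(MKL^2).\]
Thus $|S|=\gamma_Jm=O(MKL^{13J+2}m)$. Adding the auxiliary vertices, we obtain
\[\alpha(\Delta)=O\big((MKL^{13J+2}+M^kL^3)\,m\big).\]
Finally, $m<Mn^\beta$, both $M$ and $K$ are $\exp(O(\sqrt{\log n}))$, and $L^J=\exp(O(\sqrt{\log n}\,\log\log n))$.
\end{proof}

\section{Open problems}
The limiting ratios are now known: $\tau^P_d=\tau^S_d=1/2$ for $d=2,3$, and $\tau^P_d=\tau^S_d=1$ for $d\geq4$. For spheres, only a factor of $n^{o(1)}$ separates the bounds on $\alpha^S_d(n)$.

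\begin{problem}
What is the order of $\alpha^S_d(n)/n^{\lceil d/2\rceil/(d-1)}$? Is it at most polylogarithmic?
\end{problem}

We have not determined the exponent for polytopes. We do not know whether the spheres of Section 5 are polytopal, and the bounds of Section 3 are far from that of Lemma \ref{lem:lower}. The gap is widest in dimension $4$, where we do not obtain a power saving.

\begin{problem}
Is $\alpha^P_4(n)=n^{1-o(1)}$? For which $d$ is $\alpha^P_d(n)=\alpha^S_d(n)\cdot n^{o(1)}$?
\end{problem}

\end{document}
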